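\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Res}{Res}
\newcommand{\R}{\mathbb{R}}

\title{Distributed Nash equilibrium seeking for monotone aggregative games with coupled constraints: optimal dimension-free rate and finite-time convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider continuous-time seeking of a generalized Nash equilibrium in aggregative games with coupled constraints over time-varying graphs. Liang, Yi and Hong obtained asymptotic convergence for strictly monotone games. We normalize their projected dynamics and add a moving anchor, at the cost of one more scalar per message. For every monotone game with a Lipschitz pseudo-gradient and a Karush--Kuhn--Tucker (KKT) point, the resulting algorithm moves at bounded speed and reaches an exact variational equilibrium in finite time. Until then its KKT residual decays like $\exp(-t^2/(8D^2))$, where $D$ is an initial distance to the solution set, whatever the number of players or the conditioning. A matching lower bound shows that this dimension-free rate is optimal, up to the constant in the exponent, even among centralized methods. The proof combines a sliding-mode argument with a finite-length theorem for a regularized Newton flow.
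\end{abstract}

\section{Introduction}
When selfish players share a limited resource, the natural solution concept is the generalized Nash equilibrium (GNE) \cite{FK}. Without a coordinator, the players must find it by talking to their neighbors. Aggregative games suit this task, because each cost depends on the other players only through one quantity, usually of low dimension.

Liang, Yi and Hong \cite{LHY} proposed a continuous-time algorithm for such games, allowing nonlinear aggregation, linear coupled constraints and time-varying graphs. It combines projected primal-dual dynamics with signum-based average tracking. Their main theorem gives asymptotic convergence, without a rate, for twice continuously differentiable costs and a strictly monotone pseudo-gradient.

Later work has treated more general networks under cocoercivity \cite{BNG} and adaptive gains under strong monotonicity \cite{BG}. Merely monotone games have been handled by regularization or anchoring, with asymptotic convergence or sublinear rates \cite{LSC,GP,TN}. The finite-time results for games that we know of need a quantitative growth condition, as in \cite{PKB}. In particular, the recent prescribed-time GNE algorithm of \cite{MKKC} assumes strong monotonicity, uses gains that blow up at the deadline, and has every player estimate the whole network state.

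The aim of this paper is to obtain exact convergence in finite time under monotonicity alone, with bounded velocities and messages of the size of the aggregate and the constraints. The contributions are the following.
\begin{itemize}
\item We give an algorithm that reaches a variational GNE in finite time under weaker assumptions than those of \cite{LHY}. Its messages and local memory do not grow with the number of players. It uses no Lipschitz constant or monotonicity modulus of the pseudo-gradient.
\item We prove the dimension-free rate $\exp(-t^2/(8D^2))$ for the KKT residual. Under an error bound with constant $\kappa$, the settling time is also dimension-free and grows only like $D\sqrt{\ln\kappa}$.
\item We show that both of these bounds have the optimal order among speed-limited methods that observe the pseudo-gradient along their trajectory.
\end{itemize}

Several ingredients are borrowed. The tracking dynamics comes from \cite{CCR,LHY}, the gap function from \cite{Fuk}, the moving anchor from \cite{GP}, and the idea of normalizing a flow from \cite{Cor}. The motion on our sliding surface is an instance of the regularized Newton flow of Attouch and Svaiter \cite{AS}, whose asymptotic convergence is known. To show that it has finite length we adapt the width argument for self-contracted curves \cite{MP,DDDL,DDD}. A path length of order $\sqrt{\ln\kappa}$ was found for gradient flows of convex quadratics in \cite{GBR}.

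{\em Notations}: $\|\cdot\|$ is the Euclidean norm or the induced matrix norm, $\col(\cdot)$ stacks vectors, and $\ln_+s=\max\{\ln s,0\}$. A dot denotes the derivative in the physical time $t$.

\section{Preliminaries}
This section collects three facts from convex analysis.

For a nonempty closed convex set $C$, let $P_C$ be the projection onto $C$ and $\mathcal N_C(x)$ the normal cone at $x$. A set-valued map $M$ is {\em monotone} if $(v-v')^T(\theta-\theta')\ge0$ whenever $v\in M(\theta)$ and $v'\in M(\theta')$. The map $\mathcal N_C$ is monotone.

\begin{lemma}[{\cite[Chapter 12]{RW}}]\label{lem:res}
Let $\Phi$ be continuous and monotone on a nonempty closed convex set $\Theta\subseteq\R^q$, and let $M=\Phi+\mathcal N_\Theta$. Then $M$ has a closed graph and a closed convex set of zeros. For $\beta>0$, the resolvent $\mathcal R_\beta=(I+\beta M)^{-1}$ is single-valued on $\R^q$, and both $\mathcal R_\beta$ and $I-\mathcal R_\beta$ are nonexpansive.
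\end{lemma}

The identity $\mathcal R_\beta z=\mathcal R_{\beta'}\big(\mathcal R_\beta z+\frac{\beta'}{\beta}(z-\mathcal R_\beta z)\big)$ then gives
\begin{equation}\label{eq:resid}
\|\mathcal R_{\beta'}z-\mathcal R_\beta z\|\le|1-\beta'/\beta|\,\|z-\mathcal R_\beta z\|.
\end{equation}

In the next lemma, $w^2/2$ is the regularized gap function of \cite{Fuk}.

\begin{lemma}\label{lem:gap}
For $x\in C$ and a vector $r$, put $h=x-P_C(x-r)$ and $w=(2r^Th-\|h\|^2)^{1/2}$. Then
\begin{enumerate}[1)]
\item $2(r-h)^Th=w^2-\|h\|^2\ge0$;
\item $w=0$ if and only if $-r\in\mathcal N_C(x)$;
\item $w^2/2$ is continuously differentiable, with gradient $r-h$ in $x$ and $h$ in $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $p=P_C(x-r)$, the inequality $(x-r-p)^T(p-x)\ge0$ reads $(r-h)^Th\ge0$. This gives 1). Hence $w=0$ exactly when $h=0$, which gives 2). For 3), differentiate $w^2=\|r\|^2-\dist(x-r,C)^2$.
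\end{proof}

The last fact is of a type used in \cite{DDDL,DDD}.

\begin{lemma}\label{lem:cone}
Suppose that a family of unit vectors in $\R^q$ has pairwise inner products at least $-1/(2q)$. Then some unit vector has inner product at least $1/(2\sqrt q)$ with every member of the family.
\end{lemma}

\begin{proof}
A point of the convex hull is a combination of at most $q+1$ members, with weights $\pi_j$. Since $\sum_j\pi_j^2\ge1/(q+1)$, its squared norm is at least
\[
\sum_j\pi_j^2-\frac1{2q}\Big(1-\sum_j\pi_j^2\Big)\ge\frac1{2(q+1)}\ge\frac1{4q}.
\]
The point $p$ of least norm in the closed convex hull satisfies $p^Tv\ge\|p\|^2$ for every member $v$. Take $p/\|p\|$.
\end{proof}

\section{Problem Formulation}
We use the model of \cite{LHY}. Player $i\in\mathcal V=\{1,\dots,N\}$ chooses $x_i\in\Omega_i\subset\R^{n_i}$ and has the cost
\[
J_i(x)=\vartheta_i(x_i,\sigma(x)),\qquad \sigma(x)=\frac1N\sum_{j\in\mathcal V}\varphi_j(x_j)\in\R^m .
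\]
Let $\Omega=\prod_i\Omega_i\subset\R^n$. The feasible set is $\mathcal K=\{x\in\Omega\,|\,Ax=b\}$, where $A=[A_1,\dots,A_N]\in\R^{l\times n}$ and $b=\sum_ib_i$. The pseudo-gradient is
\[
F(x)=\col\big(\nabla_{x_i}J_i(x)\big)_{i\in\mathcal V}=\col\big(G_i(x_i,\sigma(x))\big)_{i\in\mathcal V}.
\]
The data $G_i,\varphi_i,\Omega_i,A_i,b_i$ are known only to player $i$.

\begin{definition}
A point $x^*\in\mathcal K$ is a {\em variational GNE} if $(x-x^*)^TF(x^*)\ge0$ for all $x\in\mathcal K$.
\end{definition}

If $F$ is monotone, each $J_i$ is convex in $x_i$, so no player gains from a feasible unilateral deviation at such a point. Set $q=n+l$, $\theta=\col(x,\lambda)$, $\Theta=\Omega\times\R^l$, and
\[
\Phi(\theta)=\col\big(F(x)+A^T\lambda,\ b-Ax\big),\qquad M=\Phi+\mathcal N_\Theta,\qquad \Res(\theta)=\dist(0,M(\theta)).
\]
The {\em KKT residual} $\Res(\theta)$ bounds both the stationarity error and $\|Ax-b\|$. Let $\Theta^*$ be the set of zeros of $M$. If $\col(x^*,\lambda^*)\in\Theta^*$, then $x^*$ is a variational GNE, because $(x-x^*)^TA^T\lambda^*=0$ on $\mathcal K$.

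\begin{assumption}\label{as:game}
~
\begin{itemize}
\item {\em Regularity:} each $\Omega_i$ is compact and convex, and $F$ and the $\varphi_i$ are Lipschitz.
\item {\em Monotonicity:} $F$ is monotone on $\Omega$.
\item {\em Solvability:} $\Theta^*\ne\emptyset$.
\end{itemize}
\end{assumption}

Under this assumption $\Phi$ is monotone and Lipschitz on $\Theta$. The hypotheses of \cite{LHY} imply Assumption~\ref{as:game}; solvability follows from Theorems 1 and 2 there. We keep the network assumption of \cite{LHY}.

\begin{assumption}\label{as:graph}
The communication graph $\mathcal G(t)$ is measurable in $t$, and is undirected and connected for each $t$.
\end{assumption}

We write $\mathcal V_i(t)$ for the set of neighbors of player $i$.

\medskip
\noindent{\bf Problem 1:} Find a distributed algorithm with bounded velocities, and with message size independent of $N$, that reaches a variational GNE in finite time.
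\medskip

The bound on the velocities is essential. Without it, a change of time turns any convergent flow into one with any desired rate, or with a finite settling time.

\section{Main Results}
We present the algorithm, analyze its convergence, and then prove a lower bound.

\subsection{Distributed Algorithm}
Fix any $\gamma>0$. Besides $x_i$, player $i$ stores anchors $\hat x_i\in\R^{n_i}$ and $\hat\lambda_i\in\R^l$, a weight $\varepsilon_i>0$, and a tracking state $\zeta_i\in\R^{m+l+1}$. It computes
\begin{equation}\label{eq:aux}
\begin{aligned}
c_i&=\col\big(\varphi_i(x_i),\ A_ix_i-b_i,\ \|\hat x_i-x_i\|^2\big),\\
\nu_i&=\col(\eta_i,\xi_i,\chi_i)=\zeta_i+c_i,\\
\lambda_i&=\hat\lambda_i+\gamma N\xi_i/\varepsilon_i,\\
\rho_i&=\big(\max\{N\chi_i,\|\hat x_i-x_i\|^2\}+\|\hat\lambda_i-\lambda_i\|^2\big)^{1/2},\\
r_i&=\tfrac12\big[\gamma\big(G_i(x_i,\eta_i)+A_i^T\lambda_i\big)+\varepsilon_i(x_i-\hat x_i)\big],\\
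h_i&=x_i-P_{\Omega_i}(x_i-r_i),\qquad w_i=\big(2r_i^Th_i-\|h_i\|^2\big)^{1/2}.
\end{aligned}
\end{equation}
The algorithm is
\begin{equation}\label{eq:alg}
\left\{
\begin{aligned}
\dot x_i&=-h_i/w_i,\\
\dot{\hat x}_i&=\frac{x_i-\hat x_i}{4\rho_i},\qquad
\dot{\hat\lambda}_i=\frac{\lambda_i-\hat\lambda_i}{4\rho_i},\qquad
\dot\varepsilon_i=-\frac{\varepsilon_i}{4\rho_i},\\
\dot\zeta_i&=\alpha\sum_{j\in\mathcal V_i(t)}\sgn(\nu_j-\nu_i),
\end{aligned}
\right.
\end{equation}
with $\sgn$ taken componentwise. Player $i$ stops when $\varepsilon_i$ reaches $0$, and keeps the limiting values of $x_i$ and $\lambda_i$.

The point $x(0)\in\Omega$ is arbitrary, and the other initial values are
\begin{equation}\label{eq:init}
\begin{aligned}
\hat x_i(0)&=x_i(0)+\gamma G_i\big(x_i(0),\sigma(x(0))\big),&\varepsilon_i(0)&=1,\\
\hat\lambda_i(0)&=\gamma\big(b-Ax(0)\big),&\nu_i(0)&=\frac1N\sum_{j}c_j(0).
\end{aligned}
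\end{equation}
Let $L_i$ be a Lipschitz constant of $\varphi_i$, and let $R_i=\diam\Omega_i+\|\hat x_i(0)-x_i(0)\|$. The only gain condition is
\begin{equation}\label{eq:gain}
\alpha>N\bar f/2,\qquad \bar f=\max_{i\in\mathcal V}\max\{L_i,\|A_i\|,3R_i\}.
\end{equation}

These quantities can be computed in a distributed way. Maxima are found by max-consensus, as in \cite{LHY}. For \eqref{eq:init}, the players hold $x$ fixed and run the last line of \eqref{eq:alg} from $\zeta_i=0$. They do so first for $\eta_i$ and $\xi_i$, then set the anchors, and then do so for $\chi_i$. By Lemma~\ref{lem:track} below, both runs are exact after a known time, which tends to $0$ as $\alpha$ grows. We count time from the end of this preparation. If $\rho_i(0)=0$, then $\Phi(\col(x(0),0))=0$ and the players are already at an equilibrium, so we exclude this case.

A {\em solution} of \eqref{eq:alg} on $[0,t_1)$ is a locally absolutely continuous trajectory with $x_i\in\Omega_i$, $\varepsilon_i>0$ and $\rho_i>0$ that satisfies \eqref{eq:alg} almost everywhere. When $w_i=0$, the quotient $h_i/w_i$ may be any vector of the closed unit ball. Likewise, $\sgn(0)$ may be any number in $[-1,1]$, with opposite values at the two ends of an edge. This notion includes the Filippov solutions in that domain, and we shall see that it still gives a unique trajectory.

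\begin{remark}
The first line of \eqref{eq:alg} is the projected dynamics of \cite{LHY} for a regularized game, divided by a locally computed number. The division creates a sliding mode that holds the players exactly at the regularized equilibrium, however small $\varepsilon_i$ is. The second line removes the regularization as fast as this sliding mode allows.
\end{remark}

\subsection{Convergence Analysis}
We start with a version of the tracking results of \cite{CCR,LHY}.

\begin{lemma}\label{lem:track}
Let Assumption~\ref{as:graph} hold. Let $c_i(t)$ be $\bar f$-Lipschitz scalar signals with average $\bar c(t)$, and let $\alpha>N\bar f/2$. Suppose that $\nu_i=\zeta_i+c_i$, that $\zeta_i$ obeys the last line of \eqref{eq:alg}, and that $\sum_i\zeta_i(0)=0$. Then $\tilde\nu=\col(\nu_i-\bar c)_{i\in\mathcal V}$ vanishes for all $t\ge\sqrt N\|\tilde\nu(0)\|/(2\alpha-N\bar f)$.
\end{lemma}

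\begin{proof}
The edge terms cancel in pairs, so $\sum_i\zeta_i=0$ and $\sum_i\tilde\nu_i=0$. Let $\Delta=\max_i\nu_i-\min_i\nu_i$. Then $\|\tilde\nu\|\le\sqrt N\Delta/2$. By connectivity, the sum of $|\nu_i-\nu_j|$ over the undirected edges is at least $\Delta$. Hence, almost everywhere,
\[
\frac12\frac{d}{dt}\|\tilde\nu\|^2\le-\alpha\Delta+\sqrt N\bar f\,\|\tilde\nu\|\le-\frac{2\alpha-N\bar f}{\sqrt N}\,\|\tilde\nu\|.\qedhere
\]
\end{proof}

From now on Assumptions~\ref{as:game} and \ref{as:graph} and conditions \eqref{eq:init} and \eqref{eq:gain} are in force. The next lemma establishes the sliding mode.

\begin{lemma}\label{lem:slide}
Along every solution of \eqref{eq:alg}, the variables $\lambda_i,\hat\lambda_i,\varepsilon_i$ do not depend on $i$. Drop their index and put $\theta=\col(x,\lambda)$, $z=\col(\hat x,\hat\lambda)$ and $y=z-\theta$. Then
\begin{equation}\label{eq:slide}
\dot z=-\frac{y}{4\|y\|},\qquad \dot\varepsilon=-\frac{\varepsilon}{4\|y\|},\qquad \frac{\varepsilon}{\gamma}\,y\in M(\theta).
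\end{equation}
\end{lemma}

\begin{proof}
{\em Exact tracking.} Lemma~\ref{lem:gap} gives $\|\dot x_i\|\le1$, and the definition of $\rho_i$ gives $\|\dot{\hat x}_i\|\le1/4$. The anchor $\hat x_i$ moves toward a point of $\Omega_i$, so its distance to $\Omega_i$ does not increase. Thus $\|\hat x_i-x_i\|\le R_i$, and every component of $c_i$ is $\bar f$-Lipschitz. By \eqref{eq:init} and Lemma~\ref{lem:track},
\[
\eta_i=\sigma(x),\qquad N\xi_i=Ax-b,\qquad N\chi_i=\|\hat x-x\|^2
\]
at all times. The pairs $(\hat\lambda_i,\varepsilon_i)$ therefore solve the same locally Lipschitz equation from the same initial value, so they coincide. It follows that $\rho_i=\|y\|$, which proves the first two relations in \eqref{eq:slide}.

{\em Sliding.} Put $r=\frac12(\gamma\Phi(\theta)-\varepsilon y)$. Its primal blocks are the $r_i$, and its dual block is zero by the definition of $\lambda$. Both $\theta$ and $r$ are locally Lipschitz in $t$, and
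\[
2\dot r=\gamma\frac{d}{dt}\Phi(\theta)+\varepsilon\dot\theta+\frac{\varepsilon y}{2\|y\|}.
\]
Monotonicity gives $\dot\theta^T\frac{d}{dt}\Phi(\theta)\ge0$, and so
\begin{equation}\label{eq:rdot}
2\dot\theta^T\dot r\ge\varepsilon\big(\|\dot\theta\|^2-\tfrac12\|\dot\theta\|\big)\quad\text{almost everywhere}.
\end{equation}

On the set of times where $w_i>0$, Lemma~\ref{lem:gap} and $\dot x_i=-h_i/w_i$ yield
\begin{equation}\label{eq:active}
\dot w_i=\frac{(r_i-h_i)^T\dot x_i+h_i^T\dot r_i}{w_i}=-\frac{1-\|\dot x_i\|^2}{2}-\dot x_i^T\dot r_i .
\end{equation}
The right side is bounded on compact time intervals. Since $w_i$ is continuous and vanishes off this set, it is locally Lipschitz.

On the set where $w_i=0$ we have $-r_i\in\mathcal N_{\Omega_i}(x_i)$. Take difference quotients within this set and use the monotonicity of the normal cone. At almost all of its points we get
\begin{equation}\label{eq:inactive}
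\dot w_i=0\le-\dot x_i^T\dot r_i .
\end{equation}

Let $V=\sum_iw_i$. At a time when $V>0$, choose $j$ with $w_j>0$ and set $S=1-\|\dot x_j\|^2+\|\dot\theta\|^2$. Then $S\ge\max\{1,\|\dot\theta\|^2\}\ge\|\dot\theta\|$. Summing \eqref{eq:active} and \eqref{eq:inactive} over the players, and using \eqref{eq:rdot} and $\varepsilon\le1$, we obtain
\[
2\dot V\le-(1-\|\dot x_j\|^2)-2\dot\theta^T\dot r\le-\varepsilon\big(S-\tfrac12\|\dot\theta\|\big)\le-\frac\varepsilon2
\]
at almost all such times. By \eqref{eq:init}, $\lambda(0)=0$ and $r(0)=0$, so $V(0)=0$. Hence $V\equiv0$. This means $-r\in\mathcal N_\Theta(\theta)$, which is the last relation in \eqref{eq:slide}.
\end{proof}

In the variable $\tau=-\ln\varepsilon$, with a prime for $d/d\tau$, the system \eqref{eq:slide} becomes
\begin{equation}\label{eq:flow}
z'=-y,\qquad y=z-\theta,\qquad \theta=\mathcal R_{\gamma e^\tau}z,\qquad z(0)=\theta(0)+\gamma\Phi(\theta(0)),
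\end{equation}
where $\theta(0)=\col(x(0),0)$. For $v=e^{-\tau}y/\gamma\in M(\theta)$ it reads $\theta'+\gamma e^\tau(v'+2v)=0$, which is the flow of \cite{AS} after a rescaling of time. By Lemma~\ref{lem:res} and \eqref{eq:resid}, it has a unique solution on $[0,\infty)$, and $y$ and $\theta$ are locally Lipschitz. Define
\begin{equation}\label{eq:D}
\theta^*=P_{\Theta^*}(z(0)),\qquad D=\|z(0)-\theta^*\|\le\dist(\theta(0),\Theta^*)+\gamma\|\Phi(\theta(0))\|.
\end{equation}

\begin{lemma}\label{lem:flow}
The solution of \eqref{eq:flow} has the following properties.
\begin{enumerate}[1)]
\item $\|y'\|\le\|y\|$ almost everywhere. Hence $e^{-\tau}\|y(\tau)\|$ is nonincreasing and $\|y(\tau)\|\ge e^{-\tau}\|y(0)\|>0$.
\item $\|y\|^2+\|\theta-\theta^*\|^2\le D^2$ and $\int_0^\infty\|y\|^2\le D^2/2$.
\item For $0\le s\le\bar s\le\tau$,
\begin{align}
\int_s^\tau\|y\|^2&\le\|z(s)-\theta(\tau)\|^2,\label{eq:I}\\
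\|\theta(\bar s)-\theta(\tau)\|&\le\|z(s)-\theta(\tau)\|+3\|y(\bar s)\|.\label{eq:II}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
By the monotonicity of $M$,
\begin{equation}\label{eq:mono}
\big(y(s)-e^{s-\tau}y(\tau)\big)^T\big(\theta(s)-\theta(\tau)\big)\ge0 .
\end{equation}
Divide by $(s-\tau)^2$ and let $s\to\tau$. Since $\theta'=-y-y'$, we get $(y'-y)^T(y'+y)\le0$, which proves 1).

Monotonicity also gives $y^T(\theta-\theta^*)\ge0$. Therefore
\[
\|y\|^2+\|\theta-\theta^*\|^2\le\|z-\theta^*\|^2,\qquad (\|z-\theta^*\|^2)'\le-2\|y\|^2,
\]
and 2) follows.

For 3), fix $\tau$ and define, for $s\le\tau$,
\[
u(s)=z(s)-\theta(\tau)+e^{s-\tau}y(\tau)=\theta(s)-\theta(\tau)+y(s)+e^{s-\tau}y(\tau).
\]
Then $du/ds=-y(s)+e^{s-\tau}y(\tau)$. By \eqref{eq:mono} and 1),
\[
\frac{d}{ds}\|u(s)\|^2\le-2\big(\|y(s)\|^2-e^{2(s-\tau)}\|y(\tau)\|^2\big)\le0 .
\]
Integrating, with $u(\tau)=2y(\tau)$, gives
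\[
2\int_s^\tau\|y\|^2+3\|y(\tau)\|^2\le\|u(s)\|^2\le2\|z(s)-\theta(\tau)\|^2+2\|y(\tau)\|^2,
\]
which implies \eqref{eq:I}. Finally, $e^{s-\tau}\|y(\tau)\|\le e^{\bar s-\tau}\|y(\tau)\|\le\|y(\bar s)\|$ by 1). Hence
\[
\|\theta(\bar s)-\theta(\tau)\|\le\|u(\bar s)\|+2\|y(\bar s)\|\le\|u(s)\|+2\|y(\bar s)\|\le\|z(s)-\theta(\tau)\|+3\|y(\bar s)\|.\qedhere
\]
\end{proof}

Part 2) says that $\|y\|$ is square integrable. Finite-time convergence requires it to be integrable, and this is the main step of the analysis.

\begin{lemma}\label{lem:length}
The solution of \eqref{eq:flow} satisfies $4\int_0^\infty\|y\|\le(13\sqrt q)^{q+3}D$.
\end{lemma}

\begin{proof}
{\em Step 1: sampling times.} Let $\delta=1/(6q)$ and $s_0=0$. Given $s_k$, put $E_k(\tau)=\int_{s_k}^\tau\|y\|^2$, and let $s_{k+1}$ be the first $\tau>s_k$ with $\|y(\tau)\|=\delta\sqrt{E_k(\tau)}$. This time exists: otherwise $E_k'>\delta^2E_k$ forever, whereas $E_k$ is positive and bounded on $(s_k,\infty)$. Write $p_k=\sqrt{E_k(s_{k+1})}>0$. On $(s_k,s_{k+1})$ we have $\|y\|=E_k'/\|y\|\le E_k'/(\delta\sqrt{E_k})$. Thus
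\begin{equation}\label{eq:block}
\int_{s_k}^{s_{k+1}}\|y\|\le12q\,p_k,\qquad \|y(s_{k+1})\|=\delta p_k .
\end{equation}
Moreover $s_k\to\infty$, since at a finite limit \eqref{eq:block} would force $y=0$. It remains to bound $\sum_kp_k$.

{\em Step 2: later samples lie in a narrow cone.} Write $z_k=z(s_k)$ and $\theta_k=\theta(s_k)$. Fix $i$, and let $B_k=\|z_i-\theta_k\|$ for $k>i$. By \eqref{eq:I}, $B_k\ge\max\{p_i,p_{k-1}\}$. For $j>k>i$, \eqref{eq:II} and \eqref{eq:block} give
\[
\|\theta_k-\theta_j\|\le B_j+3\delta p_{k-1}\le B_j+\frac{B_k}{2q}.
\]
Consequently,
\[
2(z_i-\theta_k)^T(z_i-\theta_j)=B_k^2+B_j^2-\|\theta_k-\theta_j\|^2\ge-\frac{B_kB_j}{q}.
\]
By Lemma~\ref{lem:cone}, there is a unit vector $u_i$ with $u_i^T(z_i-\theta_k)\ge B_k/(2\sqrt q)$ for all $k>i$.

{\em Step 3: a decreasing sum of support values.} Let $\mathcal U$ be a $1/(6\sqrt q)$-net of the unit sphere. By the usual volume bound we may take $|\mathcal U|\le(1+12\sqrt q)^q\le(13\sqrt q)^q$. Define
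\[
H_i=\sum_{u\in\mathcal U}\ \sup_{k\ge i}\,u^T(\theta_k-\theta^*).
\]
Each summand is nonincreasing in $i$, and $|H_i|\le|\mathcal U|D$ by Lemma~\ref{lem:flow}.

Let $i\ge1$ and choose $u\in\mathcal U$ within $1/(6\sqrt q)$ of $u_i$. Then $u^T(z_i-\theta_k)\ge B_k/(3\sqrt q)\ge p_i/(3\sqrt q)$ for all $k>i$. Since $\|z_i-\theta_i\|=\delta p_{i-1}\le p_{i-1}/(6\sqrt q)$, we obtain
\[
H_i-H_{i+1}\ge\inf_{k>i}u^T(\theta_i-\theta_k)\ge\frac{2p_i-p_{i-1}}{6\sqrt q}.
\]
Sum this over $i=1,\dots,I$ and let $I\to\infty$. With $p_0\le D$, the result is
\[
\sum_{k\ge0}p_k\le2p_0+12\sqrt q\,|\mathcal U|D\le14\sqrt q\,|\mathcal U|D .
\]
By \eqref{eq:block}, $4\int_0^\infty\|y\|\le672\,q^{3/2}|\mathcal U|D\le(13\sqrt q)^{q+3}D$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:game} and \ref{as:graph} hold, let $\gamma>0$, let $\alpha$ satisfy \eqref{eq:gain}, and let $D$ and $\theta^*$ be given by \eqref{eq:D}. Then algorithm \eqref{eq:aux}--\eqref{eq:init} has a unique solution, and all players stop at the same finite time $T$. All state variables have bounded velocities, the multipliers $\lambda_i$ agree, $\|\dot\theta\|\le1/2$, and $\|\theta(t)-\theta^*\|\le D$. Moreover:
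\begin{enumerate}[1)]
\item For all $t\ge0$,
\[
\Res(\theta(t))\le\frac D\gamma\exp\Big(-\frac{t^2}{8D^2}\Big).
\]
\item $\theta(T)\in\Theta^*$, so $x(T)$ is a variational GNE, and $T\le(13\sqrt q)^{q+3}D$.
\item If $\dist(\theta,\Theta^*)\le\kappa\Res(\theta)$ for all $\theta\in\Theta$ with $\|\theta-\theta^*\|\le D$, then
\[
T\le D\Big(8+\sqrt{8\ln_+(\kappa/\gamma)}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take the solution of \eqref{eq:flow} and define
\[
t(\tau)=4\int_0^\tau\|y\|,\qquad T=4\int_0^\infty\|y\|.
\]
Since $y\neq0$, this is an increasing $C^1$ bijection from $[0,\infty)$ onto $[0,T)$. Lemma~\ref{lem:length} gives the bound on $T$ in 2). By Lemma~\ref{lem:slide}, every solution of \eqref{eq:alg} is the solution of \eqref{eq:flow} in this time scale, with $\varepsilon=e^{-\tau}$ and $\zeta_i=\frac1N\sum_jc_j-c_i$. This proves uniqueness.

Conversely, along this curve all $w_i$ vanish, and Lemma~\ref{lem:flow} gives
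\[
\|\dot\theta\|=\frac{\|y+y'\|}{4\|y\|}\le\frac12,\qquad\|\dot z\|=\frac14,\qquad|\dot\varepsilon|\le\frac1{4\|y(0)\|}.
\]
As in Lemma~\ref{lem:slide}, the components of the signals $c_i$ are $\bar f$-Lipschitz. With these inputs, the last line of \eqref{eq:alg} is a bounded, convex-valued differential inclusion, measurable in $t$ and upper semicontinuous in the state. It has a solution \cite[\S7]{Fil}, which tracks exactly by Lemma~\ref{lem:track}. So the curve solves \eqref{eq:alg} on $[0,T)$, and $\varepsilon\to0$ as $t\to T$.

By the Cauchy--Schwarz inequality and Lemma~\ref{lem:flow},
\begin{equation}\label{eq:CS}
t(\tau)^2\le16\,\tau\int_0^\infty\|y\|^2\le8D^2\tau .
\end{equation}
Also $\Res(\theta)\le e^{-\tau}\|y\|/\gamma\le e^{-\tau}D/\gamma$. Together these prove 1) for $t<T$. As $t\to T$, the Lipschitz curve $\theta$ has a limit and $e^{-\tau}y/\gamma\to0$. The graph of $M$ is closed, so $\theta(T)\in\Theta^*$. This completes 1) and 2).

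For 3), let $\tau_1=\ln_+(\kappa/\gamma)$ and $g(\tau)=\dist(z(\tau),\Theta^*)$. For $\tau\ge\tau_1$,
\[
g\le\|y\|+\kappa e^{-\tau}\|y\|/\gamma\le2\|y\|.
\]
By monotonicity, $(g^2/2)'=-y^T(z-P_{\Theta^*}(z))\le-\|y\|^2$. In particular $g>0$, and $g'\le-\|y\|/2$ for $\tau\ge\tau_1$. Hence $\int_{\tau_1}^\infty\|y\|\le2D$. With \eqref{eq:CS}, we get $T\le t(\tau_1)+8D\le D\sqrt{8\tau_1}+8D$.
\end{proof}

\begin{remark}
The error bound in 3) holds with $\kappa=1/\mu$ if $F$ is $\mu$-strongly monotone and there are no coupled constraints. It holds for some $\kappa$ if $F$ is affine and $\Omega$ is a polytope, because polyhedral multifunctions are locally upper Lipschitz \cite{Rob}. This covers the demand response game in \cite{LHY}. Parts 1) and 2) need no error bound.
\end{remark}

\begin{remark}
As in \cite{LHY}, the analysis concerns ideal switching in continuous time. Theorem~\ref{thm:main} bounds the time and the distance traveled. It does not bound the number of gradient evaluations of a discretization.
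\end{remark}

\subsection{Optimality of the Rate}
We now show that parts 1) and 3) of Theorem~\ref{thm:main} cannot be improved in order. It suffices to consider scalar decisions in $\Omega=[-1,1]^N$ without coupled constraints.

\begin{definition}
A {\em speed-limited rule} assigns to each such game satisfying Assumption~\ref{as:game} a curve $x:[0,\infty)\to\Omega$ with $x(0)=0$ and $1$-Lipschitz components, subject to the following condition. If the pseudo-gradient of a second game agrees with that of the first on a neighborhood of $x([0,t])$ in $\Omega$, then the two curves agree on $[0,t]$.
\end{definition}

Such a rule may be centralized, use derivatives of $F$, and have unlimited memory and computing power. By the uniqueness in Theorem~\ref{thm:main}, algorithm \eqref{eq:alg} is a speed-limited rule. The construction below reveals one coordinate of the equilibrium at a time. It is a smooth version of the cube example for convex body chasing \cite{FL}.

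\begin{theorem}\label{thm:lower}
Let $N\ge1$ and $\mu=200^{-N}$. For every speed-limited rule there is an aggregative game with twice continuously differentiable costs such that $F$ is $4$-Lipschitz and $\mu$-strongly monotone, $\|F(0)\|=1$, the equilibrium $x^*$ has norm $\sqrt N$, and
\[
\|x(t)-x^*\|\ge\tfrac12,\qquad\Res(x(t))\ge\tfrac12\mu\qquad\text{for }0\le t\le N/2 .
\]
\end{theorem}

\begin{proof}
Let $\psi(a)=\max\{a,0\}^3$. For $s\in\{-1,1\}^N$ put $u_k=s_kx_k$, and define
\[
Q_{N+1}=0,\qquad a_k=u_k-\tfrac34+\tfrac18Q_{k+1},\qquad Q_k=-u_k+\psi(a_k)\qquad(k=N,\dots,1).
\]
Give every player the cost $\Psi_s(x)=Q_1+\frac\mu2\|x\|^2$, so that $F=\nabla\Psi_s$. This is an aggregative game with $m=N$ and $\sigma(x)=x$.

Since $\psi$ is convex, nondecreasing and $C^2$, each $Q_k$ is convex and $C^2$. Thus $F$ is $\mu$-strongly monotone. Backward induction on $k$ shows that, on $\Omega$,
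\[
|Q_k|\le1,\qquad a_k\le u_k-\tfrac58\le\tfrac38,\qquad\psi'(a_k)\le\tfrac12,\qquad\psi''(a_k)\le\tfrac94 .
\]
The same induction then gives
\[
\|\nabla Q_k\|\le1+\tfrac1{16}\|\nabla Q_{k+1}\|\le2,\qquad
\|\nabla^2Q_k\|\le\tfrac94\cdot\tfrac{17}{16}+\tfrac1{16}\|\nabla^2Q_{k+1}\|\le3 .
\]
So $F$ is $4$-Lipschitz. Near the origin $Q_1=-s_1x_1$, so $\|F(0)\|=1$.

At $x=s$ we have $a_k\ge1/8$, hence $\psi'(a_k)/8\ge1/200$ and
\[
\frac{\partial\Psi_s}{\partial u_k}=\mu-\big(1-\psi'(a_k)\big)\prod_{j<k}\frac{\psi'(a_j)}8\le\mu-\tfrac12\,200^{1-k}<0 .
\]
Therefore $x^*=s$.

Where $u_j<5/8$ we have $Q_j=-u_j$. Hence, on the relatively open set
\[
O_k=\{x\in\Omega\,|\,s_jx_j<5/8\text{ for some }j\le k\},
\]
the function $\Psi_s$ does not depend on $s_{k+1},\dots,s_N$.

We choose the signs one at a time so that the following holds at stage $k$. All games with first signs $s_1,\dots,s_k$ give the same curve on $[0,k/2]$, and $s_jx_j(t)\le1/2$ for $t\in[(j-1)/2,j/2]$ and $j\le k$. This is trivial for $k=0$. If it holds for $k-1$, the point $x((k-1)/2)$ is determined, and we pick $s_k$ with $s_kx_k((k-1)/2)\le0$. For any choice of the remaining signs, the speed limit gives $s_kx_k\le1/2$ on $[(k-1)/2,k/2]$. So $x([0,k/2])\subset O_k$, and this part of the curve is the same for all such choices.

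At stage $N$ we obtain a game with $\|x(t)-x^*\|\ge1/2$ on $[0,N/2]$. Strong monotonicity gives $\Res(x)\ge\mu\|x-x^*\|$, which finishes the proof.
\end{proof}

For these games and $\gamma=1$, we have $D=\sqrt{N+3}\le2\sqrt N$ and $\kappa=200^N$. So every speed-limited rule has, on one of them,
\[
\Res(x(t))\ge\tfrac12\exp(-85\,t^2/D^2)\quad\text{at }t=N/2,\qquad\qquad T\ge\tfrac1{10}D\sqrt{\ln\kappa}.
\]
Let $N\to\infty$. In a dimension-free bound, neither can the exponent $(t/D)^2$ be replaced by a function of $t/D$ of faster growth, nor can $\sqrt{\ln\kappa}$ be replaced by a function of slower growth. Since $T\ge\sqrt N D/4$ here, some dependence on the dimension in part 2) of Theorem~\ref{thm:main} is also unavoidable.

\section{An Example}
The following game can be solved in closed form. Let $\Omega=[-1,1]^2$, $\sigma(x)=(x_1+x_2)/2$, and
\[
\vartheta_1=x_1(2\sigma-x_1),\qquad\vartheta_2=-x_2(2\sigma-x_2),
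\]
with no coupled constraint. Then $F(x)=\col(x_2,-x_1)$ is monotone but not strictly monotone, and the equilibrium is $0$. Let $R=\|x(0)\|\in(0,1/2]$. Even with exact knowledge of $\sigma$, the dynamics of \cite{LHY} reduces to $\dot x=-F(x)$ and stays on the circle of radius $R$. So that algorithm must be changed in order to cover monotone games.

Now run \eqref{eq:alg} with $\gamma=1$. Identify $x$ with $X=x_1+\mathrm ix_2$, so that $F=-\mathrm iX$, and put $\beta=e^\tau$. Equation \eqref{eq:flow} becomes $z=(1-\mathrm i\beta)X$, $z'=\mathrm i\beta X$, with solution
\[
X=X(0)\frac{(1-\mathrm i)^2}{(1-\mathrm i\beta)^2},\qquad\|y\|=\frac{2R\beta}{1+\beta^2},\qquad t=8R\Big(\arctan\beta-\frac\pi4\Big).
\]
Hence $\|x(t)\|=R\big(1-\sin\frac{t}{4R}\big)$. The players follow an arc of a cardioid and arrive at the equilibrium at time $T=2\pi R$.

\section{Conclusions}
A normalized projected dynamics with a vanishing anchor reaches an exact variational GNE of a monotone aggregative game in finite time, with bounded velocities and messages of dimension $m+l+1$. Its dimension-free rate, and its settling time under an error bound, have the optimal order.

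Two questions remain open. First, our general bound on the settling time is $q^{O(q)}D$, while the lower bound is of order $\sqrt q\,D$. We do not know whether a polynomial bound is possible with messages and memory independent of $N$. Second, the lower bound uses an aggregate of dimension $N$, so it does not exclude faster rates for a fixed $m$.

\end{document}
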